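# A short proof of the Li–Wang estimate for $L$-harmonic functions

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This note concerns solutions of polynomial growth of the equation
$$Lu=\operatorname{div}(A\nabla u)=0$$
on $\mathbb R^n$. Here $A=A(x)$ is a measurable symmetric matrix with
$$\lambda I\le A\le \Lambda I,\qquad 0<\lambda\le\Lambda<\infty. \tag{0.1}$$
Weak solutions $u\in H^1_{\rm loc}(\mathbb R^n)$ are called $L$-harmonic. Write $\rho(x)=|x|$ and $B(r)=\{\rho<r\}$. For real $d\ge0$, let $\mathcal H_d$ consist of the $L$-harmonic functions that are $O(\rho^d)$ at infinity, and put $h_d=\dim\mathcal H_d$. Our aim is a short proof of the estimate of Li and Wang for sums of these dimensions.

We begin with some background. For periodic coefficients, the spaces $\mathcal H_d$ were described by Avellaneda and Lin [A-L] and by Moser and Struwe [M-S]. Colding and Minicozzi [C-M] proved that the analogous spaces on manifolds of nonnegative Ricci curvature are finite dimensional, and Li [L] obtained $h_d\le Cd^{n-1}$ for $d\ge 1$ under (0.1) alone. The model case is the Laplacian, where for $n\ge2$ and integers $q\ge0$,
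$$h_q=\binom{q+n-1}{n-1}+\binom{q+n-2}{n-1}=\frac{2}{(n-1)!}\,q^{n-1}+O(q^{n-2}). \tag{0.2}$$

Li and Wang recovered the leading constant of (0.2) on average. Let $\lambda_r$ and $\Lambda_r$ be the best constants for which (0.1) holds almost everywhere outside $B(r)$, and let $\lambda_\infty$ and $\Lambda_\infty$ be their limits as $r\to\infty$. The main theorem of [L-W2] says that, for every partition $0=a_0<a_1<\dots<a_j=d$,
$$\sum_{i=1}^j(a_i-a_{i-1})\,h_{a_{i-1}}\le\left(\frac{\Lambda_\infty}{\lambda_\infty}\right)^{n-1}\frac2{n!}\,(d+2n-1)^n. \tag{0.3}$$
(It is stated there for weighted harmonic functions of an auxiliary metric, which form the same spaces $\mathcal H_d$.) We will prove the stronger inequality
$$\sum_{i=1}^j(a_i-a_{i-1})\,h_{a_{i-1}}\le\left(\frac{\Lambda_\infty}{\lambda_\infty}\right)^{\frac{n-1}2}\frac2{n!}\,(d+n-1)^n, \tag{0.4}$$
whose leading constant is optimal for every value of the ellipticity ratio. When $n=1$, the function $Au'$ is constant, so $h_d\le2$ and (0.4) is immediate. From now on $n\ge2$.

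From Li and Wang [L-W1], [L-W2] we take the plan of bounding a determinant of Dirichlet forms from above by growth rates and from below by eigenvalues of spheres. Most of the work in [L-W2] goes into the lower bound. It requires introducing a metric and a weight, smoothing the coefficients, replacing each solution by that of a Dirichlet problem, proving convergence of the energies, and comparing a weighted eigenvalue problem on each sphere with the round one.

None of these steps is needed here. We expand a single square on almost every sphere, and the min-max principle then compares the eigenvalues of the differentiated Dirichlet form directly with those of the round sphere. The final count is one integral, in place of an estimate of eigenvalue sums followed by a maximization over the unknown dimension. We use no regularity theory and no maximum principle, and the finiteness of $h_d$ is proved along the way.

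For a single solution, the argument on almost every sphere and the resulting square root of the ellipticity ratio are due to Piccinini and Spagnolo [P-S]. The case $k=2$ of Lemma 1 is essentially their energy inequality. Tortone [T] discusses it in all dimensions, and the pointwise inequality behind our (1.3) is equivalent to the one at the end of [T, §2]. What we add is to leave a free parameter in this inequality, so that it becomes a comparison of quadratic forms on a whole space of solutions. The operator showing optimality is that of Meyers [Me].

Among related results, Huang [H] has carried the method of [L-W1] to certain manifolds of nonnegative Ricci curvature. The recent preprint [O] constructs, for each $c<9/4$ and all large integers $d$, metrics on $\mathbb R^3$ that are bi-Lipschitz close to the Euclidean one and have $h_d\ge c(d+1)^2$. This indicates that the averaging in (0.3) and (0.4) cannot be removed. Neither result is used below.

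## 1. $L$-harmonic functions restricted to spheres

Put $\nu=\nabla\rho$ and $\sigma_r=(\Lambda_r/\lambda_r)^{1/2}$, and let $\bar\nabla$ be the Euclidean tangential gradient on $\partial B(r)$. All integrals are taken with respect to Euclidean volume or area. Define
$$D_r(u,v)=\int_{B(r)}\langle A\nabla u,\nabla v\rangle ,$$
and let a prime denote differentiation in $r$.

Let $0=\eta_1<\eta_2\le\eta_3\le\cdots$ be the eigenvalues of the round unit sphere $\mathbb S^{n-1}$, repeated according to multiplicity. We use the min-max principle in the following form: if $\int_{\partial B(r)}|\bar\nabla f|^2\le c\int_{\partial B(r)}f^2$ for all $f$ in an $m$-dimensional subspace of $H^1(\partial B(r))$, then $\eta_m\le cr^2$.

**LEMMA 1.** *Let $u_2,\dots,u_k$ be $L$-harmonic functions, and suppose that the matrix $G(r)=(D_r(u_l,u_m))_{2\le l,m\le k}$ is positive definite at $r=r_0>0$. Then $\ln\det G$ is locally absolutely continuous on $[r_0,\infty)$, and for almost every $r>r_0$,*
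$$(\ln\det G)'(r)\ \ge\ \frac{2}{\sigma_{r_0}\,r}\sum_{m=2}^k\eta_m^{1/2}.$$

*Proof.* Let $H$ be the span of $1,u_2,\dots,u_k$, and let $u,v\in H$. By Fubini's theorem in polar coordinates, $D_r(u,v)$ is locally absolutely continuous in $r$, and for almost every $r$,
$$D_r'(u,v)=\int_{\partial B(r)}\langle A\nabla u,\nabla v\rangle. \tag{1.1}$$
Since $G(r)\ge G(r_0)>0$ for $r\ge r_0$, the first assertion follows. Testing $Lu=0$ against $(r-\rho)_+\,v$ gives
$$\int_{B(r)}v\,\langle A\nabla u,\nu\rangle=\int_{B(r)}(r-\rho)\,\langle A\nabla u,\nabla v\rangle=\int_0^rD_t(u,v)\,dt .$$
Differentiating, we find that for almost every $r$,
$$D_r(u,v)=\int_{\partial B(r)}v\,\langle A\nabla u,\nu\rangle. \tag{1.2}$$

For almost every $r>r_0$, we also have $\lambda_{r_0}I\le A\le\Lambda_{r_0}I$ almost everywhere on $\partial B(r)$. Moreover, like any function in $H^1_{\rm loc}$, $u$ restricts to an $H^1$ function on almost every sphere, with $\bar\nabla u$ equal to the tangential part of $\nabla u$. It suffices to have these properties for $u,v$ in a basis of $H$, so one null set of radii serves for all of $H$. Fix $r>r_0$ outside that set.

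For $u\in H$ and $\mu\in\mathbb R$, the vector field $\nabla u-\mu u\nu$ has tangential part $\bar\nabla u$. Expanding its square and using (1.1) and (1.2), we obtain
$$
\begin{aligned}
\lambda_{r_0}\int_{\partial B(r)}|\bar\nabla u|^2
&\le\int_{\partial B(r)}\big\langle A(\nabla u-\mu u\nu),\,\nabla u-\mu u\nu\big\rangle\\
&\le D_r'(u,u)-2\mu\, D_r(u,u)+\Lambda_{r_0}\,\mu^2\int_{\partial B(r)}u^2 .
\end{aligned}
\tag{1.3}
$$

Choose a $D_r$-orthonormal basis $v_2,\dots,v_k$ of the span of $u_2,\dots,u_k$ that diagonalizes the nonnegative form $D_r'$, say
$$D_r'(v_l,v_m)=2\mu_m\,\delta_{lm},\qquad 0\le\mu_2\le\dots\le\mu_k .$$
On the $m$-dimensional space $W_m$ spanned by $1,v_2,\dots,v_m$, we have $D_r'\le2\mu_mD_r$. Thus (1.3) with $\mu=\mu_m$ gives
$$\int_{\partial B(r)}|\bar\nabla u|^2\le\sigma_{r_0}^2\,\mu_m^2\int_{\partial B(r)}u^2\qquad\text{for all }u\in W_m .$$

Restriction to $\partial B(r)$ is injective on $W_m$. Indeed, if $u\in W_m$ vanishes there, then $D_r(u,u)=0$ by (1.2), so $u$ is constant and hence zero. The min-max principle therefore yields $\eta_m^{1/2}\le\sigma_{r_0}\,r\,\mu_m$. Summing over $m$ proves the lemma, because
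$$(\ln\det G)'=\operatorname{tr}(G^{-1}G')=2\sum_{m=2}^k\mu_m .\qquad\square$$

## 2. $L$-harmonic functions of polynomial growth

We now combine Lemma 1 with the growth condition. Put $\sigma=(\Lambda_\infty/\lambda_\infty)^{1/2}\ge1$, and for $t\ge0$ let
$$N(t)=\#\{m:\eta_m^{1/2}\le t\}.$$
The spherical harmonics of degree $q$ have eigenvalue $q(q+n-2)\ge q^2$. Those of degree at most $q$ span a space whose dimension is given by (0.2), and is therefore at most $\frac{2}{(n-1)!}(q+1)\cdots(q+n-1)$. By the arithmetic-geometric mean inequality,
$$N(t)\le\frac2{(n-1)!}\left(t+\frac n2\right)^{n-1}. \tag{2.1}$$

**THEOREM 2.** *Let $L$ have measurable symmetric coefficients satisfying* (0.1). *Then every $h_d$ is finite, and for every partition $0=a_0<a_1<\dots<a_j=d$,*
$$\sum_{i=1}^j(a_i-a_{i-1})\,h_{a_{i-1}}\le\left(\frac{\Lambda_\infty}{\lambda_\infty}\right)^{\frac{n-1}2}\frac2{n!}\,(d+n-1)^n .$$
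*Consequently, for every integer $d\ge0$,*
$$\sum_{i=0}^dh_i\le\left(\frac{\Lambda_\infty}{\lambda_\infty}\right)^{\frac{n-1}2}\frac2{n!}\,(d+n)^n .$$

*Proof.* Let $u_1=1,u_2,\dots,u_k$ be linearly independent, with $u_m\in\mathcal H_{d_m}$ and $d_m\ge0$. We claim that
$$\frac1\sigma\sum_{m=1}^k\eta_m^{1/2}\le\sum_{m=1}^k\left(d_m+\frac n2-1\right). \tag{2.2}$$
Since $\eta_1=0$ and $n\ge2$, it is enough to prove this for $k\ge2$ with both sums starting at $m=2$.

Form $G(r)$ as in Lemma 1. Its kernel decreases as $r$ increases. These kernels have trivial intersection, because no nontrivial combination of $u_2,\dots,u_k$ is constant on $\mathbb R^n$. Hence $G(r_0)$ is positive definite for all large $r_0$.

Let $\varphi$ equal $1$ on $B(r)$, vanish outside $B(2r)$, and be linear in $\rho$ in between. Testing the equation against $\varphi^2u_m$ and applying the Cauchy–Schwarz inequality gives Caccioppoli's estimate
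$$D_r(u_m,u_m)\le\frac{4\Lambda}{r^2}\int_{B(2r)\setminus B(r)}u_m^2=O(r^{2d_m+n-2}).$$
By Hadamard's inequality, $\det G(r)$ is at most the product of these diagonal entries. Integrating Lemma 1, we get for large $r$
$$\frac2{\sigma_{r_0}}\sum_{m=2}^k\eta_m^{1/2}\,\ln\frac r{r_0}\ \le\ \ln\frac{\det G(r)}{\det G(r_0)}\ \le\ \sum_{m=2}^k(2d_m+n-2)\ln r+C,$$
where $C$ does not depend on $r$. Comparing the coefficients of $\ln r$ and then sending $r_0\to\infty$ proves (2.2).

Taking all $d_m=d$ in (2.2) shows that, for every finite $k\le h_d$, the mean of $\eta_1^{1/2},\dots,\eta_k^{1/2}$ is at most $\sigma T$, where $T=d+\frac n2-1$. Since $\eta_m\to\infty$, it follows that $h_d$ is finite.

Now start from $u_1=1$ and extend successively to bases of $\mathcal H_{a_0}\subset\dots\subset\mathcal H_{a_j}$. This produces a basis $u_1,\dots,u_k$ of $\mathcal H_d$. Let $d_m$ be the least $a_i$ with $u_m\in\mathcal H_{a_i}$, so that $h_{a_i}=\#\{m:d_m\le a_i\}$. By (2.2),
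$$\sum_{i=1}^j(a_i-a_{i-1})\,h_{a_{i-1}}=\sum_{m=1}^k(d-d_m)\le\sum_{m=1}^\infty\left(T-\frac{\eta_m^{1/2}}\sigma\right)_+=\int_0^TN(\sigma t)\,dt .$$
By (2.1) and $\sigma\ge1$, the last integral is at most
$$\frac{2\sigma^{n-1}}{(n-1)!}\int_0^T\left(t+\frac n2\right)^{n-1}dt\le\sigma^{n-1}\,\frac2{n!}\,(d+n-1)^n .$$
This is the first inequality. The second is the case of the partition $0<1<\dots<d+1$. $\square$

**COROLLARY 3.** *Under the same hypotheses,*
$$\sum_{i=1}^dh_i\le\left(\frac{\Lambda_\infty}{\lambda_\infty}\right)^{\frac{n-1}2}\frac2{n!}\left(d^n+O(d^{n-1})\right)$$
*and*
$$\liminf_{d\to\infty}\,d^{1-n}h_d\le\left(\frac{\Lambda_\infty}{\lambda_\infty}\right)^{\frac{n-1}2}\frac2{(n-1)!}.$$
*For each value of $\Lambda_\infty/\lambda_\infty$, there is an operator for which both are equalities.*

*Proof.* The first inequality is immediate from Theorem 2. If $h_i\ge c\,i^{n-1}$ for all large $i$, then $\sum_{i\le d}h_i\ge cd^n/n-O(1)$, and this gives the second.

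For the equality statement, fix $\sigma\ge1$ and take Meyers' matrix $A=I+(\sigma^2-1)\,\nu\otimes\nu$. Its ellipticity ratio is $\sigma^2$, and
$$L=\sigma^2\rho^{1-n}\,\partial_\rho(\rho^{n-1}\partial_\rho)+\rho^{-2}\Delta_{\mathbb S^{n-1}} .$$
Let $Y_m$ be orthonormal eigenfunctions for the $\eta_m$. For $m\ge2$, define $\gamma_m>0$ by $\sigma^2\gamma_m(\gamma_m+n-2)=\eta_m$. The function $\rho^{\gamma_m}Y_m$ lies in $H^1_{\rm loc}$ and solves the equation away from the origin. It is a weak solution on all of $\mathbb R^n$, since the boundary term on $\partial B(\varepsilon)$ is $O(\varepsilon^{\gamma_m+n-2})$ and tends to zero. As $\gamma_m\le\eta_m^{1/2}/\sigma$, these functions and the constants give
$$h_d\ge N(\sigma d)=\sigma^{n-1}\frac2{(n-1)!}\,d^{n-1}+O(d^{n-2}).$$
The last equality follows from (0.2) and $q\le\sqrt{q(q+n-2)}\le q+\frac n2$. Thus both bounds are attained. $\square$
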